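# A Tight Bound on Empty Triangles in the Plane

Claude

*Autonomous unpublished manuscript*

## Abstract

In a simple drawing of the complete graph $K_n$, any three vertices span a simple closed curve, called a triangle. A triangle is *empty* if one of its two sides contains no vertex, and *interior-empty* if its bounded side contains none. Every simple drawing of $K_n$ is conjectured to have at least $2n-4$ empty triangles. Generalized twisted drawings have exactly this many, $n-2$ around each of two antipodal cells.

We solve the one-sided version of this problem. Every simple drawing of $K_n$ in the plane has at least $n-2$ interior-empty triangles, and this is best possible for every $n\ge 3$. Moreover, after any two vertices are set aside, each remaining vertex can be given its own incident interior-empty triangle. As a consequence, the bound $2n-4$ holds whenever some cell lies on the empty side of $n-2$ triangles or some vertex is incident to $n-1$ empty triangles. The conjecture in full remains open.

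## 1 Introduction

A *simple drawing* of a graph represents vertices by distinct points and edges by Jordan arcs that avoid all vertices other than their ends. Two edges may have at most one point in common, which is then a shared end or a proper crossing. All drawings in this paper are simple drawings of $K_n$. The three edges on any three vertices form a simple closed curve, a *triangle*, which has two *sides*. The triangle is *empty* if one of its sides contains no vertex. In the plane, the bounded side is the *interior*, and the triangle is *interior-empty* if its interior contains no vertex. Edges may pass through an empty side.

Straight-line drawings of $K_n$ always have quadratically many empty triangles [4, 9], and so do convex drawings in the sense of [3]. Harborth [8] found that the drawings now called *twisted* have only $2n-4$. He showed that every simple drawing has at least two. Fulek and Ruiz-Vargas [6, 10] raised this bound to $2n/3$. Aichholzer, Hackl, Pilz, Ramos, Sacristán, and Vogtenhuber [2] raised it to $n$, verified Harborth's value for $n\le 8$, and conjectured that $2n-4$ is the minimum for all $n\ge4$.

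This conjecture is one of the motivations for studying *generalized twisted* drawings, which Aichholzer, García, Tejel, Vogtenhuber, and Weinberger introduced in [1] and characterized combinatorially in [11]. García, Tejel, Vogtenhuber, and Weinberger [7] proved that all of them have exactly $2n-4$ empty triangles. Their proof uses two special cells that lie on different sides of every triangle, and it finds $n-2$ empty triangles around each. So if one of these cells is the unbounded one, there are exactly $n-2$ interior-empty triangles.

Our main result is that no drawing has fewer, whichever cell is unbounded.

**Theorem 1.** *For $n\ge 3$, every simple drawing of $K_n$ in the plane has at least $n-2$ interior-empty triangles. For every $n\ge3$, there is a simple drawing with exactly $n-2$.*

Fulek and Ruiz-Vargas [6] showed that every vertex is incident to an interior-empty triangle, which gives the bound $n/3$. The argument of [2], restricted to interiors, gives about $2n/3$. We are not aware of any better bound. Both arguments count incidences between vertices and triangles and then divide by three. We avoid this loss by assigning triangles to vertices.

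**Theorem 2.** *Let $D$ be a simple drawing of $K_n$ in the plane with $n\ge3$ and vertex set $V$, and let $v_1,v_2\in V$ be any two distinct vertices. Then there is an injective map $\varphi$ from $V\setminus\{v_1,v_2\}$ to the interior-empty triangles of $D$ such that $v$ is a vertex of $\varphi(v)$ for every $v$.*

In particular, for $k\le n-2$, any $k$ vertices are together incident to at least $k$ interior-empty triangles. The case $k=1$ is the result of Fulek and Ruiz-Vargas.

The framework of our proof comes from [2]: either a vertex can be deleted and induction applies, or every vertex is the only vertex inside some triangle. The new ingredient is Theorem 8 below. It shows that the vertices which obstruct the induction single out pairwise *different* empty triangles.

Since any cell can be made the unbounded one, Theorem 1 also applies to the two-sided count.

**Theorem 3.** *Let $D$ be a simple drawing of $K_n$ with $n\ge4$.*

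1. *If some cell lies on the empty side of $k$ triangles, then $D$ has at least $n-2+k$ empty triangles.*
2. *If some vertex is incident to $k$ empty triangles, then $D$ has at least $n-3+k$ empty triangles.*

*In particular, $D$ has at least $2n-4$ empty triangles if (1) applies with $k\ge n-2$ or (2) applies with $k\ge n-1$.*

We do not prove the $2n-4$ conjecture for all drawings, and we do not improve the general lower bound for the two-sided count.

***Outline.*** Section 2 fixes notation and collects the tools. Section 3 proves Theorem 2. Section 4 derives Theorems 1 and 3 from it. Section 5 explains what is missing for the full conjecture. One routine proof is given in the appendix.

## 2 Preliminaries

For a vertex $w$ of a drawing $D$, we write $D\setminus\{w\}$ for the drawing obtained by deleting $w$ and its edges. The *cells* of $D$ are the components of the complement of the drawing. Cells, sides, and interiors are open sets. For $n\ge4$, a triangle has at most one empty side.

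By passing to the sphere and projecting from a point of a cell $C$, we can make $C$ the unbounded cell without changing any crossings. The interior of a triangle is then the side that does not contain $C$.

We use the following standard fact repeatedly. It holds because $K_4$ has only two simple drawings on the sphere, one with no crossing and one with a single crossing; see, for example, [5, Section 2].

**Lemma 4.** *The six edges on any four vertices of a simple drawing form at most one crossing.*

***Interior-empty triangles at a vertex.*** The following result is due to Fulek and Ruiz-Vargas; see also [2, Proposition 2].

**Lemma 5** ([6, Proposition 3.1]). *In a simple drawing of $K_n$ in the plane with $n\ge4$, every vertex is incident to an interior-empty triangle.*

***Lonely vertices and owners.*** The next lemma describes the two ways in which a vertex can lie inside a triangle. The same distinction is made in the proof of [2, Proposition 4]. We prove the lemma in Appendix A.

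**Lemma 6.** *Let $w$ be a vertex in the interior $S$ of a triangle $pqr$. Then exactly one of the following holds.*

1. *None of the edges $wp$, $wq$, $wr$ crosses the triangle. These edges divide $S$ into the interiors of the triangles $wpq$, $wqr$, and $wrp$.*
2. *Exactly one of these edges crosses the triangle, say $wr$, and it crosses $pq$. The edges $wp$ and $wq$ divide $S$ into two regions: the interior $\Delta$ of $wpq$, and a region $Q$ bounded by the edges $wp$, $pr$, $rq$, $qw$. Each of $wp$ and $wq$ has $\Delta$ on one side and $Q$ on the other. The part of $wr$ from $w$ to its crossing with $pq$ runs inside $\Delta$.*

Adapting a term from [2], we call $w$ *lonely* in $pqr$ if it is the only vertex in the interior of $pqr$. In that case, none of the regions in Lemma 6 contains a vertex.

If $w$ is lonely in $pqr$ and the edge $wr$ crosses $pq$, we say that $w$ *owns* the triangle $wpq$, with *tip* $r$. An owned triangle is interior-empty. A vertex that owns some triangle is an *owner*. Thus, if $w$ is not an owner, then case (1) of Lemma 6 holds for every triangle in which $w$ is lonely.

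***Generalized twisted drawings.*** A simple drawing is *generalized twisted* if, up to a homeomorphism, there is a point $O$ such that no ray from $O$ crosses an edge twice and some ray from $O$ crosses every edge. Two cells are *antipodal* if every triangle has them on different sides. We need the following only to show that our bound is attained.

**Theorem 7** ([1, 7]). *For every $n\ge4$, generalized twisted drawings of $K_n$ exist. Each of them has a pair of antipodal cells and exactly $2n-4$ empty triangles.*

## 3 Lower bound via an assignment of triangles to vertices

We prove Theorem 2 by induction on $n$. The induction rests on the following theorem, which we prove in Section 3.1.

**Theorem 8.** *In a simple drawing of $K_n$ in the plane, every triangle is owned by at most one of its vertices.*

*Proof of Theorem 2.* For $n=3$, the only triangle is interior-empty, and we assign it to the third vertex. Let $n\ge4$.

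**Case 1: Every vertex of $V\setminus\{v_1,v_2\}$ is an owner.**

For each such vertex $v$, let $\varphi(v)$ be a triangle that $v$ owns. This triangle is interior-empty and incident to $v$. By Theorem 8, the map $\varphi$ is injective.

**Case 2: Some vertex $w\in V\setminus\{v_1,v_2\}$ is not an owner.**

By induction, there is a map $\varphi'$ as in the theorem for $D\setminus\{w\}$ and the same two vertices $v_1,v_2$. Let
$$A=\{v\in V\setminus\{v_1,v_2,w\} : w \text{ lies in the interior of } \varphi'(v)\}.$$
For $v\in V\setminus\{v_1,v_2,w\}$ with $v\notin A$, the triangle $\varphi'(v)$ is still interior-empty in $D$, and we set $\varphi(v)=\varphi'(v)$. None of these triangles is incident to $w$. It therefore suffices to give the vertices of $A\cup\{w\}$ distinct interior-empty triangles that are all incident to $w$.

Define a directed graph $H$ on $V\setminus\{w\}$. It has an arc $p\to q$ if the triangle $wpq$ is interior-empty in $D$ and $w,p,q$ appear in this order counterclockwise around its interior. The arcs of $H$ correspond bijectively to the interior-empty triangles incident to $w$.

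Let $v\in A$, and let $v,x,y$ be the vertices of $\varphi'(v)$ in counterclockwise order. The vertex $w$ is lonely in $vxy$ and is not an owner. By Lemma 6(1), the triangles $wvx$, $wxy$, and $wyv$ are interior-empty. Hence $\varphi'(v)$ forms a directed cycle
$$v\to x\to y\to v$$
in $H$. We assign to $v$ the arc $v\to x$, that is, we set $\varphi(v)=wvx$. Different vertices of $A$ receive arcs with different tails, and so they receive different triangles.

It remains to find an unassigned arc for $w$. If $A$ is empty, any arc will do, and $H$ has an arc by Lemma 5.

So let $A$ be nonempty, and assume for a contradiction that every arc of $H$ has been assigned. Then the tail of every arc belongs to $A$, and every vertex is the tail of at most one arc. Take $v\in A$, and let $v\to x\to y\to v$ be the cycle formed by $\varphi'(v)$. Since $x$ is the tail of an arc, $x\in A$. Therefore $\varphi'(x)$ forms a directed cycle of length three through $x$. As all out-degrees are at most one, this cycle is $x\to y\to v\to x$. Thus $\varphi'(x)=\varphi'(v)$, which contradicts the injectivity of $\varphi'$.

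Hence some arc is unassigned, and we let $\varphi(w)$ be its triangle. ∎

### 3.1 Proof of Theorem 8

Assume for a contradiction that a triangle $wpq$ with interior $\Delta$ is owned by $w$ with tip $r$ and by $p$ with tip $s$. We apply Lemma 6(2) to both owners.

- The vertex $w$ is lonely in the triangle $pqr$, and $wr$ crosses $pq$. The edges $wp$ and $wq$ divide the interior $S$ of $pqr$ into $\Delta$ and a region $Q$. The region $Q$ contains no vertex and is bounded by $wp$, $pr$, $rq$, $qw$.
- The vertex $p$ is lonely in the triangle $wqs$, and $ps$ crosses $wq$. The edges $pw$ and $pq$ divide the interior $S'$ of $wqs$ into $\Delta$ and a region $Q'$. The region $Q'$ contains no vertex and is bounded by $pw$, $ws$, $sq$, $qp$.

If $r=s$, then the edges on $w,p,q,r$ form two crossings, contrary to Lemma 4. So the five vertices $w,p,q,r,s$ are distinct. We show that the edges on $w,q,r,s$ form two crossings.

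**Claim 1.** *The edge $ws$ does not cross $pr$.*

The initial part of $wr$ runs inside $\Delta$ from $w$ to an inner point $X$ of $pq$. The initial part of $ps$ runs inside $\Delta$ from $p$ to an inner point $Y$ of $wq$. The points $w,p,X,Y$ occur in this cyclic order on the boundary of $\Delta$. Hence the two arcs meet, so $wr$ crosses $ps$. By Lemma 4, there is no further crossing among the edges on $w,p,r,s$. This proves the claim.

**Claim 2.** *The edge $ws$ crosses $qr$.*

The edge $ws$ belongs to the boundary of $S'$, and $\Delta\subseteq S'$. So $ws$ does not meet $\Delta$. On the other hand, $w\in S$, so $ws$ starts inside $S$. It meets $wp$ and $wq$ only in $w$, and therefore it starts inside $Q$.

Its other end $s$ lies neither in $Q$ nor on the boundary of $Q$. Thus $ws$ crosses one of the edges $wp$, $pr$, $rq$, $qw$. It shares an end with $wp$ and $qw$, and it does not cross $pr$ by Claim 1. This leaves $qr$.

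**Claim 3.** *The edge $wr$ crosses $qs$.*

Follow $wr$ from $w$. It runs inside $\Delta$ until it crosses $pq$ at $X$. The edge $pq$ has $\Delta$ on one side and $Q'$ on the other, so $wr$ enters $Q'$ at $X$.

Its end $r$ lies neither in $Q'$ nor on the boundary of $Q'$. Thus, after $X$, the edge $wr$ crosses one of the edges $pw$, $ws$, $sq$, $qp$. It shares an end with $pw$ and $ws$, and it cannot cross $pq$ a second time. This leaves $qs$.

By Claims 2 and 3, the edges on $w,q,r,s$ form two crossings, contradicting Lemma 4. ∎

## 4 Tightness and the two-sided count

Theorem 2 immediately gives the lower bound in Theorem 1. We first use this bound to prove Theorem 3, and then show that it is attained.

*Proof of Theorem 3.* (1) Make the given cell $C$ the unbounded one. By Theorem 2, at least $n-2$ triangles have an empty side that does not contain $C$. Since $n\ge4$, no triangle has two empty sides. So these triangles differ from the $k$ triangles whose empty side contains $C$.

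(2) Let $v$ be the given vertex. In $D\setminus\{v\}$, make the cell that contains the point $v$ the unbounded one. By Theorem 2, this drawing of $K_{n-1}$ has at least $n-3$ interior-empty triangles. Their interiors do not contain $v$, so they are empty in $D$. None of them is incident to $v$, so they differ from the $k$ given triangles. ∎

*Proof of Theorem 1.* Only tightness remains, and it is trivial for $n=3$. For $n\ge4$, let $D$ be a generalized twisted drawing of $K_n$ with antipodal cells $C_1$ and $C_2$. Let $k_i$ be the number of triangles whose empty side contains $C_i$.

Every empty side contains exactly one of the two cells, so $k_1+k_2=2n-4$ by Theorem 7. Theorem 3(1) gives $2n-4\ge n-2+k_i$ for both $i$. Hence $k_1=k_2=n-2$. With $C_1$ as the unbounded cell, the interior-empty triangles are precisely those whose empty side contains $C_2$, and there are $n-2$ of them. ∎

Theorem 2 also gives a new proof of the lower bound in [7]. If a drawing has two antipodal cells, then at least $n-2$ empty sides avoid the first cell, and at least $n-2$ avoid the second. No side avoids both, so there are at least $2n-4$ empty triangles.

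## 5 Conclusion and open problems

The minimum number of interior-empty triangles in a simple drawing of $K_n$ in the plane is exactly $n-2$. Generalized twisted drawings are thus extremal for the one-sided problem, as they are conjectured to be for the two-sided one.

The two-sided conjecture remains open. By Theorem 3, in any counterexample every cell lies on the empty side of at most $n-3$ triangles, and every vertex is incident to at most $n-2$ empty triangles.

Our induction does not reach $2n-4$ because Case 1 supplies only one triangle per owner. Deleting a single vertex cannot always make up for this. There is a drawing of $K_8$ with 12 empty triangles in which deleting any vertex lowers their number by less than two [2]. A proof along these lines would need a second triangle for the owners, or a way to delete several vertices at once.

We close with a two-sided analogue of Theorem 2, which would imply the conjecture. Given a simple drawing of $K_n$ with $n\ge4$ and two of its vertices, can every other vertex be assigned two incident empty triangles so that no triangle is used twice?

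## Appendix A: Missing proofs of Section 2

*Proof of Lemma 6.* An edge from $w$ to a vertex of the triangle shares an end with two edges of the triangle, so it can cross only the opposite edge. By Lemma 4, at most one of $wp$, $wq$, $wr$ does so. An edge among these three that does not cross the triangle lies in $S$, apart from its end on the triangle.

Suppose that none of the three edges crosses the triangle. They meet only in $w$, so they divide $S$ into three regions whose boundaries are the triangles $wpq$, $wqr$, and $wrp$. The regions are bounded, so they are the interiors of these triangles. This is case (1).

Suppose now that $wr$ crosses $pq$. Then $wp\cup wq$ is a simple arc through $S$ between the boundary points $p$ and $q$. It divides $S$ into two regions, one on each side of the arc. One region is bounded by $wp$, $pq$, $qw$, and is therefore the interior $\Delta$ of $wpq$. The other region, $Q$, is bounded by $wp$, $pr$, $rq$, $qw$.

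The part of $wr$ strictly between $w$ and its crossing with $pq$ lies in $S$ and avoids $wp$ and $wq$. So it lies in one of the two regions. It ends at an inner point of $pq$, which is not on the boundary of $Q$. Hence it lies in $\Delta$. This is case (2). ∎
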